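\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}

\begin{document}

\begin{center}
{\bf\Large Superinjective Maps of Complexes of Curves\\[4pt]
and an Euler Characteristic Count}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a compact connected orientable surface $R$ of genus $g\geq 2$ having $p\geq 0$ boundary components. We give a short proof of Irmak's theorem that every superinjective simplicial self-map of the complex of curves of $R$ comes from a homeomorphism. The homeomorphism is read off from $2g-2+p$ disjoint curves that each meet a further curve once. A neighborhood of such a family has the same Euler characteristic as $R$, so its complement consists of annuli. The proof uses neither arc complexes nor induction on the surface. It does not assume Ivanov's theorem on automorphisms, which it reproves. We also deduce Irmak's classification of the injective homomorphisms from finite index subgroups into the extended mapping class group.
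\end{abstract}

{\it Mathematics Subject Classification}: 57K20, 20F65.

\section{Introduction}

Throughout, $R$ is a compact connected orientable surface, $g\geq 2$ is its genus, and $p\geq 0$ is the number of its boundary components. We write $\Mod_R^*$ for the group of all homeomorphisms of $R$ modulo isotopy, where isotopies need not fix $\partial R$ pointwise. The orientation preserving classes form the subgroup $\Mod_R$, and those that also preserve every boundary component form $\PMod_R$. The complex of curves is denoted by $\C(R)$. We prove the following two results.

\begin{theorem}\label{main}
The superinjective simplicial maps $\C(R)\to\C(R)$ are exactly the maps induced by homeomorphisms of $R$.
\end{theorem}

\begin{theorem}\label{hom}
Suppose that $(g,p)\neq(2,0)$, that $K$ has finite index in $\Mod_R^*$, and that $f:K\to\Mod_R^*$ is an injective homomorphism. Then there is $h\in\Mod_R^*$ with $f(w)=hwh^{-1}$ for all $w\in K$. Conjugation by $h$ is the only automorphism of $\Mod_R^*$ that extends $f$.
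\end{theorem}

Both are due to Irmak, who treated closed surfaces of genus at least $3$ in \cite{Ir1}, all surfaces with $g\geq3$ or with $g=2$ and $p\geq2$ in \cite{Ir2}, and the remaining genus two cases in \cite{Ir3}. Theorem \ref{main} contains the following earlier result.

\begin{theorem}[Ivanov \cite{Iv1}]\label{ivanov}
Every automorphism of $\C(R)$ comes from a homeomorphism of $R$.
\end{theorem}

The proof in \cite{Ir2} shows that topological types of curves and pants decompositions are preserved, and then passes to the complex of arcs. Behrstock and Margalit \cite{BM} gave a shorter argument, which proves surjectivity with the help of adjacency graphs and then appeals to Theorem \ref{ivanov}; see also \cite{BeM}. Shackleton \cite{Sh} determines the topological types of image curves and then argues by induction on the surface. Aramayona and Leininger \cite{AL1,AL2} construct a finite rigid set from several families of curves, treating closed and punctured surfaces separately, and enlarge it to an exhaustion of $\C(R)$. The last two approaches need only local injectivity, and the hypothesis is weakened further in \cite{He,Ir4}.

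Our proof works with one configuration of curves for all $g$ and $p$. Its central step, which we have not found in earlier proofs, is the Euler characteristic count in Lemma \ref{homeo}. This produces the homeomorphism as soon as one knows that intersection number one is preserved. It takes the place of the analysis of topological types, of the induction, and of the construction of a rigid set. Apart from elementary surface topology, the only result quoted for Theorem \ref{main} is the Humphries--Gervais generating set for $\PMod_R$.

The other steps adapt known ideas, and we prove them in full. Lemma \ref{dual} combines Ivanov's criterion for intersection number one \cite{Iv1} with arguments from \cite[Lemma 2.4 and Section 4]{AL1}. That section also recognizes the genus one analogue of our configuration, by counting punctures. Lemma \ref{sign} and the passage from a generating set to all curves follow \cite[Propositions 3.12 and 3.13]{AL2}; compare \cite{Ir4}. Theorem \ref{hom} is deduced by Ivanov's method, with a variant of the rank argument of Ivanov and McCarthy \cite{IMc}.

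Section 2 shows that superinjective maps are injective and preserve intersection number one. Section 3 constructs the homeomorphism and proves Theorem \ref{main}. Section 4 proves Theorem \ref{hom}.

\section{Properties of Superinjective Maps}

A \emph{curve} is an isotopy class of embedded circles that are \emph{essential}, that is, neither null-homotopic nor parallel to the boundary. We represent curves by geodesics of a hyperbolic metric, so that any two are in minimal position. With $i$ denoting geometric intersection number, $x$ \emph{misses} $y$ if $i(x,y)=0$, \emph{crosses} $y$ if $i(x,y)\neq0$, and is \emph{dual} to $y$ if $i(x,y)=1$. The vertices of $\C(R)$ are the curves, and its simplices are the finite sets of curves that pairwise miss. We write $t_x$ for the Dehn twist about $x$.

\medskip
\noindent{\bf Definition.} A simplicial map $\lambda:\C(R)\to\C(R)$ is \emph{superinjective} if it takes crossing curves to crossing curves. Thus $\lambda(x)$ misses $\lambda(y)$ exactly when $x$ misses $y$.
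\medskip

In Sections 2 and 3, $\lambda$ is superinjective and $x'$ stands for $\lambda(x)$. We use three elementary facts; see \cite[Chapters 1--3]{FM}.

\begin{itemize}
\item[(F1)] $\PMod_R$ is transitive on nonseparating curves, and $\Mod_R^*$ is transitive on ordered pairs of dual curves.
\item[(F2)] Let $W$ be a component of $R$ cut along disjoint curves. If $W$ has positive genus, its nonseparating curves fill it. If $W$ is a one-holed torus or a four-holed sphere, any two distinct curves of $W$ fill it. A curve of $R$ that misses a set filling $W$ is not essential in $W$ and does not cross $\partial W$.
\item[(F3)] In a one-holed torus, each essential arc misses exactly one curve, and two disjoint nonisotopic arcs miss dual curves. If $x$ and $y$ are dual, the curves of the torus dual to $x$ are the $t_x^k(y)$, $k\in\mathbb Z$. Exactly two of these are also dual to $y$, namely $t_x(y)=t_y^{-1}(x)$ and $t_x^{-1}(y)=t_y(x)$. We call them the \emph{resolutions} of $\{x,y\}$.
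\end{itemize}

We fix a model of $R$. Put
\[
n=2g-2+p=-\chi(R)\geq2 .
\]
From the torus $\mathbb R^2/(n\mathbb Z\times\mathbb Z)$ remove the open discs $D_i$ of radius $\frac14$ centered at $(i+\frac12,0)$, for $i\in\mathbb Z/n$. Call the result $N$. Let $b$ be the horizontal circle at height $\frac12$, and let $a_i$ be the vertical circle through $(i,0)$. For $1\leq j\leq g-1$, glue $\partial D_{2j-1}$ to $\partial D_{2j}$ by the reflection in $a_{2j}$. The quotient is orientable of genus $g$ with $p$ boundary components, and we take it to be $R$. It carries the following further curves (Figure \ref{model}).

\begin{itemize}
\item $c_j$ is the common image of $\partial D_{2j-1}$ and $\partial D_{2j}$.
\item $b_j$ is the image of the horizontal segment joining these two circles across $a_{2j}$. It is dual to $a_{2j}$ and $c_j$, and misses $b$ and all the other $a_i$ and $c_k$.
\item $d_i$ surrounds $D_{i-1}$, $D_i$ and the horizontal segment joining them across $a_i$. It crosses $a_i$, and misses $b$, every $c_j$ and the other $a_k$. If $n\geq3$, it crosses $d_{i+1}$.
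\end{itemize}

\noindent The curve $d_{2j}$ bounds a one-holed torus containing $b_j$ and $c_j$. The reflection $(u,v)\mapsto(u,-v)$ descends to an orientation reversing homeomorphism $\rho$ of $R$, which fixes each of the curves $b,a_i,b_j,c_j,d_i$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.85, every node/.style={font=\small}]
\draw[thick] (1,0.5)--(7,0.5);
\draw[thick] (1,-0.5)--(7,-0.5);
\node[left] at (1,0.5) {$b$};
\node[left] at (1,-0.5) {$b$};
\foreach \k in {1,...,6}{
  \draw (\k,-0.5)--(\k,0.5);
  \node[below] at (\k,-0.5) {$a_{\k}$};
  \draw[fill=gray!20] (\k+0.5,0) circle (0.25);
}
\draw (7,-0.5)--(7,0.5);
\node[below] at (7,-0.5) {$a_1$};
\node at (1.5,0) {$c_1$}; \node at (2.5,0) {$c_1$};
\node at (3.5,0) {$c_2$}; \node at (4.5,0) {$c_2$};
\node at (5.5,0) {$\partial R$}; \node at (6.5,0) {$\partial R$};
\draw[very thick] (1.75,0)--(2.25,0);
\draw[very thick] (3.75,0)--(4.25,0);
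\node at (1.86,-0.17) {$b_1$};
\node at (4.14,-0.17) {$b_2$};
\draw[dashed] (3,0) ellipse (0.9 and 0.38);
\node at (3.14,0.24) {$d_3$};
\end{tikzpicture}
\caption{The model for $g=3$, $p=2$. Opposite sides are identified.}
\label{model}
\end{figure}

\begin{lemma}\label{inj}
If two curves $x$ and $y$ miss the same nonseparating curves, then $x=y$. In particular, $\lambda$ is injective.
\end{lemma}

\begin{proof}
Suppose that $x\neq y$. Since $g\geq2$, some component $W$ of $R$ cut along $x$ has positive genus. The nonseparating curves of any such $W$ miss $x$, hence miss $y$. By (F2), $y$ misses $x$ and is not essential in $W$. So $x$ separates $W$ from a genus zero component, in which $y$ is essential. But then $x$ is essential in the component of $R$ cut along $y$ that contains $W$. This is impossible, by the same argument with $x$ and $y$ exchanged.

Finally, if $x'=y'$, then $x$ and $y$ miss the same curves, so $x=y$.
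\end{proof}

\begin{lemma}\label{dual}
If $x$ and $y$ are dual, then so are $x'$ and $y'$, and $\lambda$ takes the two resolutions of $\{x,y\}$ to the two resolutions of $\{x',y'\}$.
\end{lemma}

\begin{proof}
Let $T$ be the one-holed torus that is a regular neighborhood of $x\cup y$, and let $s=\partial T$. Let $Q$ consist of $s$ and a pants decomposition of $R\setminus T$. Then $\lambda(Q)$ consists of $3g-4+p$ distinct disjoint curves. It therefore cuts $R$ into pairs of pants and exactly one other piece $Y$, which is a one-holed torus or a four-holed sphere. A curve of $T$ misses $Q$ and is not in $Q$, so its image is essential in $Y$. In particular $x'$ and $y'$ fill $Y$.

Each $q\in Q\setminus\{s\}$ is crossed by a curve that misses $x$ and $y$. The image of this curve crosses $q'$ and misses $x'$ and $y'$, so by (F2), $q'$ is not a boundary curve of $Y$. Thus $\partial Y$ consists of copies of $s'$ and components of $\partial R$. There is only one copy of $s'$, for otherwise $R$ would be a four-holed sphere with two holes glued together, and would have genus one. Hence $Y$ is either a one-holed torus, or a disc with three holes that are components of $\partial R$.

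Suppose that the second case occurs. Then $y'$ is separating and $n\geq p\geq3$. By (F1) and the model, $y$ has three distinct disjoint dual curves $x_1,x_2,x_3$. No curve of a one-holed torus is separating, so the second case also occurs for each pair $x_k,y$. In a disc with three holes every curve surrounds two of the holes. Hence each $x_k'$ cuts off a pair of pants containing two components of $\partial R$, at least one of which is among the two cut off by $y'$. So two of these three pairs of pants have a component of $\partial R$ in common. But they are pairwise disjoint, since the $x_k'$ are distinct and disjoint and a pair of pants contains no essential curve. This contradiction shows that $Y$ is a one-holed torus.

By (F1) we may assume that $(x,y)=(b,a_2)$. The curve $a_1'$ crosses $x'$, misses $y'$ and differs from $y'$. So it is not contained in $Y$, and it meets $Y$ in essential arcs that miss $y'$. In the same way, $b_1'$ meets $Y$ in essential arcs that miss $x'$. Take one arc of each kind. They are disjoint because $a_1$ misses $b_1$, and nonisotopic because $x'\neq y'$. By (F3), $x'$ and $y'$ are dual.

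We now know that $\lambda$ preserves duality. So the images of the resolutions of $\{x,y\}$ are two distinct curves of $Y$ dual to both $x'$ and $y'$. By (F3), they are the resolutions of $\{x',y'\}$.
\end{proof}

\section{Induced Map on a Generating Set of Curves}

Let $X$ consist of the chain
\[
a_1,\ b,\ a_2,\ b_1,\ d_3,\ b_2,\ d_5,\ \dots,\ d_{2g-3},\ b_{g-1}
\]
of $2g$ curves (which is $a_1,b,a_2,b_1$ when $g=2$), together with $c_1$ and the curves $a_i$ with $2g\leq i\leq n$. Consecutive curves of the chain are dual, $c_1$ is dual to $b_1$, and the additional $a_i$ are dual to $b$. All other pairs miss. Thus the dual pairs in $X$ are the edges of a tree with vertex set $X$.

\begin{theorem}[Humphries \cite{Hu}, Gervais \cite{Ge}]\label{gen}
The twists $t_x$, $x\in X$, generate $\PMod_R$.
\end{theorem}

This is Theorem 1 together with Proposition 1 in the arXiv version of \cite{Ge}. Our $b,a_i,b_j,c_j,d_i$ are called $\beta,\alpha_i,\beta_j,\gamma_{2j-1,2j},\gamma_{i-1,i+1}$ there, and $X$ is the set $\mathcal H_{g,p}$ without its boundary curves, whose twists are trivial in $\PMod_R$.

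\begin{lemma}\label{homeo}
Some homeomorphism of $R$ agrees with $\lambda$ on all the curves $b,a_i,b_j,c_j,d_i$, and hence on $X$.
\end{lemma}

\begin{proof}
\emph{The complement.} By Lemmas \ref{inj} and \ref{dual}, the curves $a_1',\dots,a_n'$ are distinct and disjoint, and each meets $b'$ once. A regular neighborhood $U$ of $b'\cup a_1'\cup\dots\cup a_n'$ is obtained by plumbing $n$ annuli onto an annulus around $b'$. The same description applies to $N$. So $U$ is a torus with $n$ holes, one between each two of the $a_i'$ that are neighbors along $b'$, and
\[
\chi(U)=-n=\chi(R).
\]
No hole of $U$ bounds a disc in $R\setminus U$, since the two curves $a_i'$ beside it would then be isotopic. Thus the components of $R\setminus U$ have nonpositive Euler characteristics, and these add up to zero. Hence all the components are annuli.

Exactly $p$ of these annuli are collars of components of $\partial R$. The other $n-p=2g-2$ holes of $U$ are joined in pairs by $g-1$ annuli. The $g-1$ distinct curves $c_j'$ miss $b'$ and every $a_i'$, so they are the cores of those annuli. Therefore the surface $N'$ obtained by cutting $R$ along the $c_j'$ is just $U$ with collars added.

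\emph{The cyclic order.} Remove from $N'$ the curve $b'$ and all $a_k'$ with $k\neq i$, and let $\Delta_i$ be the component that meets $a_i'$. It is a disc with two holes, one on each side of $a_i'$. The curve $d_i'$ misses the $c_j'$ and the removed curves, and crosses $a_i'$. So it lies in $\Delta_i$ and is the curve surrounding these two holes. If $n\geq3$, then $d_i'$ crosses $d_{i+1}'$, so $\Delta_i$ meets $\Delta_{i+1}$. Hence $a_i'$ and $a_{i+1}'$ are neighbors along $b'$, as is automatic when $n=2$. Thus $a_1',\dots,a_n'$ occur in this cyclic order along $b'$, and there is a homeomorphism $h:N\to N'$ with $h(b)=b'$ and $h(a_i)=a_i'$ for all $i$. It takes $d_i$ to $d_i'$.

\emph{The gluing.} The curve $b_j'$ is dual to $c_j'$ and misses the other $c_k'$. So in $N'$ it becomes a single arc joining the two copies of $c_j'$. This arc crosses $a_{2j}'$ and misses $b'$ and the other $a_i'$, so it lies in $\Delta_{2j}$. The two copies of $c_j'$ are therefore $h(\partial D_{2j-1})$ and $h(\partial D_{2j})$. As $R$ is orientable, the gluing maps of $N$ and of $N'$ all reverse the boundary orientations. So after an isotopy near the boundary, $h$ respects the gluings. It descends to a homeomorphism $h$ of $R$ that agrees with $\lambda$ on $b$ and on all $a_i,c_j,d_i$.

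Finally, $h^{-1}(b_j')$ misses $d_{2j}$ and is dual to $c_j$. It thus lies in the one-holed torus bounded by $d_{2j}$ that contains $c_j$, and by (F3) it equals $t_{c_j}^{k_j}(b_j)$ for some $k_j$. The twist $t_{c_j}$ fixes all our curves except $b_j$. Hence $h\circ\prod_j t_{c_j}^{k_j}$ is the required homeomorphism.
\end{proof}

By a \emph{resolution of $X$} we mean a resolution of a dual pair in $X$.

\begin{lemma}\label{sign}
Suppose that $\lambda$ fixes every curve of $X$. Then either $\lambda$ fixes every resolution of $X$, or it interchanges the two resolutions of every dual pair in $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, $\lambda$ fixes or interchanges the two resolutions of each dual pair in $X$. Let $\{x,y\}$ and $\{x,z\}$ be adjacent edges of the tree. Since $y$ misses $z$, the curve $t_x(y)$ misses $t_x(z)$. On the other hand $t_x(y)$ crosses $t_x^{-1}(z)$, because $t_x^2(y)$ and $z$ have algebraic intersection number $\pm2$. So $\lambda$ cannot fix the resolutions of $\{x,y\}$ and interchange those of $\{x,z\}$. The lemma follows because the tree is connected.
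\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Homeomorphisms preserve intersection numbers, so they induce superinjective maps. For the converse, call a superinjective map \emph{normalized} if it fixes every curve of $X$ and every resolution of $X$. Composing $\lambda$ with a homeomorphism, we may assume by Lemma \ref{homeo} that $\lambda$ fixes every curve of $X$. The reflection $\rho$ also fixes these curves, and it interchanges resolutions because it reverses orientation. So by Lemma \ref{sign}, after replacing $\lambda$ by $\rho\lambda$ if necessary, $\lambda$ is normalized. We show that it is then the identity.

Let $\mu$ be any normalized map, let $x\in X$ and $\epsilon=\pm1$, and consider the superinjective map $\nu=t_x^{-\epsilon}\mu\,t_x^{\epsilon}$. For $y\in X$, the curve $t_x^\epsilon(y)$ is either $y$ or a resolution of $X$. Hence $\mu$ fixes it, and $\nu$ fixes $y$. Now choose $y\in X$ dual to $x$. Since $\mu$ fixes $y$, the map $\nu$ fixes the resolution $t_x^{-\epsilon}(y)$. By Lemma \ref{sign}, $\nu$ is normalized.

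By Theorem \ref{gen}, it follows that $w^{-1}\lambda w$ is normalized for every $w\in\PMod_R$. In particular $\lambda(w(b))=w(b)$ for all such $w$, so by (F1), $\lambda$ fixes every nonseparating curve. Then, for any curve $z$, the curves $z$ and $\lambda(z)$ miss the same nonseparating curves. Lemma \ref{inj} gives $\lambda(z)=z$.
\end{proof}

\section{Injective Homomorphisms of Finite Index Subgroups}

In this section $(g,p)\neq(2,0)$, the subgroup $K$ and the homomorphism $f$ are as in Theorem \ref{hom}, and $\xi=3g-3+p$. We use the following standard results.

\begin{itemize}
\item[(M1)] For $k,l\neq0$, the powers $t_x^k$ and $t_y^l$ commute exactly when $x$ misses $y$, and they can be equal only if $x=y$. For $w\in\Mod_R^*$ we have $wt_xw^{-1}=t_{w(x)}^{\pm1}$, with the sign $+$ when $w\in\Mod_R$. The twists about the curves of a pants decomposition generate a free abelian group of rank $\xi$. See \cite[Chapter 3]{FM}.
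\item[(M2)] An abelian subgroup of $\Mod_R$ has rank at most $\xi$ \cite{BLM}.
\item[(M3)] An element of infinite order in $\Mod_R$ is either pseudo-Anosov, and then has virtually cyclic centralizer, or has a nonempty canonical reduction system. The latter is a set of at most $\xi$ disjoint curves that is invariant under the centralizer of the element \cite{BLM,Iv2}.
\item[(M4)] Only the identity of $\Mod_R^*$ fixes every curve; see \cite{IMc} or the introduction of \cite{Sh}.
\end{itemize}

\begin{lemma}\label{twist}
For each curve $x$ there is a unique curve $f_*(x)$ such that $f(t_x^k)=t_{f_*(x)}^{\,l}$ for some nonzero $k,l$ with $t_x^k\in K$.
\end{lemma}

\begin{proof}
Choose $m\geq1$ such that $t_y^m\in K$ and $f(t_y^m)\in\Mod_R$ for all curves $y$. Let $P$ be a pants decomposition containing $x$. The element $f(t_x^m)$ has infinite order and lies in a free abelian subgroup of rank $\xi\geq2$. By (M3) it has a nonempty canonical reduction system $\sigma$. Pick $z\in\sigma$ and put $M=m\cdot\xi!$. If $y$ misses $x$, then $f(t_y^m)$ permutes $\sigma$, so $f(t_y^M)$ fixes $z$ and commutes with $t_z$.

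In particular, $t_z$ commutes with the rank $\xi$ abelian group generated by the $f(t_q^M)$, $q\in P$. By (M2), there is $l\neq0$ with
\[
t_z^l=f(\tau),\qquad \tau=\prod_{q\in P}t_q^{k_q}\in K .
\]
Given $q\in P\setminus\{x\}$, choose a curve $y$ that crosses $q$ and misses the rest of $P$. Then $f(t_y^M)$ commutes with $f(\tau)$. Since $f$ is injective, $t_y^M$ commutes with $\tau$, and hence with $t_q^{k_q}$. So $k_q=0$ by (M1). Thus $\tau$ is a nonzero power of $t_x$, and we may take $f_*(x)=z$. Uniqueness follows from (M1) on passing to a common power of $t_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
An injective homomorphism preserves both commutation and non-commutation. So by (M1), $f_*$ is a superinjective simplicial map, and by Theorem \ref{main} it is induced by some $h\in\Mod_R^*$. Let $w\in K$. Conjugating the equation in Lemma \ref{twist} by $f(w)$ shows that $f_*(w(x))=f(w)(f_*(x))$ for every curve $x$. That is, $hw$ and $f(w)h$ agree on all curves. By (M4), $f(w)=hwh^{-1}$.

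Let $\varphi$ be any automorphism of $\Mod_R^*$ that extends $f$. Applying the above to $\varphi$, we see that $\varphi$ is conjugation by an element $h_1$ inducing $\varphi_*$. The uniqueness in Lemma \ref{twist} gives $\varphi_*=f_*$, and so $h_1=h$ by (M4).
\end{proof}

\end{document}
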